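\documentclass[reprint,nofootinbib,prd,aps]{revtex4-2}

\usepackage{bm}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\rx}{\rho_\mathrm{x}}

\begin{document}

\title{An exact Milky Way test of quasilinear MOND \\ from the Cassini quadrupole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In quasilinear MOND (QUMOND), the Galactic field induces a quadrupole in the Solar System, limited by Cassini ranging to $Q_2=(1.6\pm1.8)\times10^{-27}\,\mathrm{s}^{-2}$. This limit has been turned into a test within the Milky Way only for three families of interpolating functions, and only through an approximate force law. We remove both restrictions. We show that $Q_2$ is exactly proportional to a positively weighted column density of Galactic phantom dark matter, taken along any Newtonian field line, whatever the interpolating function and the geometry of the baryons. Cassini thus measures this column to be $(0.7\pm0.8)\sqrt{b}\,M_\odot\,\mathrm{pc}^{-2}$, where $b$ is the ratio of the total to the Newtonian Galactic acceleration at the Sun. For every non-increasing interpolating function, and under one stated condition on the baryonic field, the weighted mean phantom density at about 5--11~kpc from the Galactic Center is then below $0.0024\,M_\odot\,\mathrm{pc}^{-3}$ ($2\sigma$). Published halo densities are three to seven times larger. We also bound how strongly non-monotonic a function must be to escape, and show by an example that the earlier 2\% limit on the MOND boost does not extend to general interpolating functions.
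\end{abstract}

\maketitle

\section{Introduction}

The motions of stars and gas in galaxies require either dark matter or a change in the laws of dynamics. Modified Newtonian dynamics (MOND) takes the second route, with departures from Newton setting in below an acceleration $a_0\sim10^{-10}$~m~s$^{-2}$ \cite{Milgrom83,FamaeyMcG}. Its two classical field theories are the aquadratic Lagrangian theory (AQUAL) \cite{BM84} and the quasilinear theory (QUMOND) \cite{Milgrom10}. Each contains a free interpolating function (IF) joining the Newtonian and deep-MOND regimes. The extra gravity can be attributed to a fictitious density, called phantom dark matter, which is what a Newtonian analysis would report as a dark halo.

Both theories are nonlinear, so the field of the Milky Way affects the Solar System. At the planets, this external field effect takes the form of a quadrupole of amplitude $Q_2$ \cite{Milgrom09,BN11}. It was first constrained with Cassini data in \cite{Hees14}, and the constraint was compared with galaxy rotation curves in \cite{Hees16,DHF24}. Distant comets provide a complementary test, based on simulations for selected IFs \cite{Vok24}.

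The best measurement is that of Park \emph{et al.} \cite{Park26}. They also proposed a test internal to our Galaxy. For three families of IFs, they found that $Q_2$ limits the MOND boost of the Galactic acceleration at the Sun to 2\%, whereas mass models require 10\% or more. Such a test matters because some external galaxy samples favor sharp IFs, for which the tension with Cassini is much reduced \cite{WP26}.

That test has three limitations. It is restricted to chosen families of IFs, as are the comparisons with external galaxies \cite{DHF24,Park26,Var26}. It relates the boost to the IF through an algebraic formula that is not exact in a disk. Finally, the observed boost depends on the normalization of the baryonic mass.

Here we pursue three aims: (i) to derive an exact relation between $Q_2$ and the phantom density of the Milky Way, valid for any IF and any geometry (Sec.~\ref{sec:theory}); (ii) to convert the measurement of \cite{Park26} into a limit on that density and compare it with Galactic data (Secs.~\ref{sec:data} and \ref{sec:results}); (iii) to determine what an IF must do to escape (Sec.~\ref{sec:escape}). We do not reanalyze the ranging data, so the improvement lies in what the measurement excludes. Our exact results concern QUMOND, the theory in which the 2\% limit was computed.

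Several ingredients are due to others. The starting integral for $Q_2$ is Milgrom's \cite{Milgrom09}. Desmond \emph{et al.} \cite{DHF24} found numerically that it is dominated by the IF near the Galactic field. Integrating the phantom density along a field line is a device that Milgrom used on symmetry axes \cite{Milgrom09,Milgrom09b,Milgrom16}. Local Galactic kinematics have been confronted with MOND in, e.g., \cite{Bienayme09,Lisanti19}. To our knowledge, the identity between $Q_2$ and a Galactic column, and the limits that follow from it, are new.

\section{Theoretical modeling of the quadrupole and the Galactic halo}
\label{sec:theory}

\subsection{Field equations and assumptions}

Let $\Phi_N$ be the Newtonian potential of the baryonic density $\rho_\mathrm{b}$, and let $a^N=|\bm\nabla\Phi_N|$. The QUMOND potential obeys \cite{Milgrom10}
\begin{equation}\label{eq:qumond}
\nabla^2\Phi=\bm\nabla\cdot\left[\nu\!\left(\frac{a^N}{a_0}\right)\bm\nabla\Phi_N\right]\equiv4\pi G(\rho_\mathrm{b}+\rho_\mathrm{p})\,,
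\end{equation}
which defines the phantom density $\rho_\mathrm{p}$. We take the IF $\nu(y)$ to be continuous and piecewise continuously differentiable. We require $\nu=O(y^{-1/2})$ as $y\to0$, and $\nu-1=O(y^{-\alpha})$ with $\alpha>3/2$ as $y\to\infty$. The last condition ensures that the quadrupole dominates the anomaly near the Sun \cite{Milgrom09}. We do not assume that $\nu$ is monotonic unless we say so.

We denote by $a_e^N$ the Newtonian Galactic field at the Sun, and set $e_N=a_e^N/a_0$. It is convenient to measure accelerations in units of $a_e^N$, and to define
\begin{equation}
s=\frac{a^N}{a_e^N}\,,\quad N(s)=\nu(e_Ns)\,,\quad r_e=\sqrt{\frac{GM_\odot}{a_e^N}}\,.
\end{equation}

Two standard idealizations are used. The Galaxy has a smooth density. The Solar System is a point mass in a uniform external field; including Jupiter changes $Q_2$ by only 0.05\% \cite{Park26}.

\subsection{The quadrupole as an integral over the IF}

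The anomalous potential at the planets is
\begin{equation}
\delta\Phi=-\frac{Q_2}{2}\left[(\hat{\bm e}\cdot\bm x)^2-\frac{|\bm x|^2}{3}\right],
\end{equation}
where $\hat{\bm e}$ is the direction of the external field. Milgrom's exact result \cite{Milgrom09}, in the conventions of \cite{Park26}, is $Q_2=-3a_0^{3/2}q/(2\sqrt{GM_\odot})$, with
\begin{equation}\label{eq:q}
q=\frac32\int_0^\infty\!\dd v\!\int_{-1}^1\!\dd\xi\,(\nu-1)\left[e_N(3\xi-5\xi^3)+v^2(1-3\xi^2)\right].
\end{equation}
Here $\nu$ is evaluated at $(e_N^2+v^4+2e_Nv^2\xi)^{1/2}$.

In Appendix~\ref{app:kernel} we reduce this double integral to
\begin{subequations}\label{eq:Q2K}
\begin{align}
Q_2&=\frac{a_e^N}{r_e}\int_0^\infty[N(s)-1]\,K'(s)\,\dd s\label{eq:Q2Ka}\\
&=-\frac{a_e^N}{r_e}\int_0^\infty K(s)\,N'(s)\,\dd s\,,\label{eq:Q2Kb}
\end{align}
\end{subequations}
with
\begin{subequations}\label{eq:K}
\begin{align}
K(s)&=\frac{3}{35}\left[P(s)\sqrt{1+s}-P(-s)\sqrt{|1-s|}\right],\\
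P(s)&=4-2s+3s^2-2s^3+4s^4\,.
\end{align}
\end{subequations}
We also show there that
\begin{equation}\label{eq:series}
K(s)=\sum_{n=5,7,\dots}k_ns^n\quad(s\le1)\,,\quad K(s)=s^{9/2}K(1/s)\,,
\end{equation}
with all $k_n>0$. Hence $K$ rises from $K(0)=0$ to $K(1)=3\sqrt2/5$, and then decreases to zero as $s^{-1/2}$.

\subsection{The quadrupole as a Galactic column density}

We now apply Eq.~\eqref{eq:qumond} to the Galaxy. Consider any Newtonian field line, with arc length $\ell$ increasing outwards, so that its unit tangent is $\bm\nabla\Phi_N/a^N$. Expanding the divergence gives
\begin{equation}\label{eq:line}
a^N\frac{\dd\nu}{\dd\ell}=4\pi G\rx\,,\qquad\rx\equiv\rho_\mathrm{p}-(\nu-1)\rho_\mathrm{b}\,.
\end{equation}
The density $\rx$ is the part of the phantom density that does not simply rescale the baryons. Away from the disk and bulge, it is the whole phantom density.

Equation~\eqref{eq:line} needs no symmetry. The algebraic MOND formula fails in a disk because it omits a divergence-free field, and such a field does not contribute to a density.

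Take a segment $\mathcal C$ of the line, with $s=s_2$ at its inner end and $s=s_1$ at its outer end. We define its weighted column density as
\begin{equation}\label{eq:Sigma}
\Sigma_{\mathcal C}=\int_{\mathcal C}\frac{K(s)}{s}\,\rx\,\dd\ell\,.
\end{equation}
Inserting Eq.~\eqref{eq:line}, with $a^N=sa_e^N$, gives
\begin{equation}\label{eq:Sigma2}
\Sigma_{\mathcal C}=\frac{a_e^N}{4\pi G}\int_{\mathcal C}K\frac{\dd N}{\dd\ell}\,\dd\ell=-\frac{a_e^N}{4\pi G}\int_{s_1}^{s_2}KN'\,\dd s\,.
\end{equation}
The last step uses only the chain rule, so $s$ need not vary monotonically along the line.

On a line that runs from a central point mass out to infinity, $s$ goes from $\infty$ to $0$. Comparison with Eq.~\eqref{eq:Q2Kb} then yields our main result,
\begin{equation}\label{eq:sumrule}
\boxed{\;Q_2=\frac{4\pi G}{r_e}\int\frac{K(s)}{s}\,\rx\,\dd\ell\;}
\end{equation}
Neither the IF nor $a_0$ appears in the weight. The column is the same along every such line, and the line need not pass near the Sun.

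In practice, $\rx$ is known only on a finite segment. Let $s_1\le1\le s_2$, and define
\begin{equation}
d_-=N(s_1)-\inf_{s\le s_1}N\,,\qquad d_+=\sup_{s\ge s_2}N-N(s_2)\,.
\end{equation}
These numbers measure the reversals of the IF outside the segment, and both vanish for a non-increasing IF. Integrating by parts, and using the signs of $K'$ on either side of $s=1$, we find
\begin{subequations}
\begin{align}
-\int_0^{s_1}\!KN'\dd s&=\int_0^{s_1}\![N-N(s_1)]K'\dd s\ge-K(s_1)\,d_-\,,\\
-\int_{s_2}^\infty\!KN'\dd s&=\int_{s_2}^\infty\![N-N(s_2)]K'\dd s\ge-K(s_2)\,d_+\,.
\end{align}
\end{subequations}
Adding these to Eq.~\eqref{eq:Sigma2} gives, for every IF,
\begin{equation}\label{eq:ineq}
Q_2\ge\frac{4\pi G}{r_e}\Sigma_{\mathcal C}-\frac{a_e^N}{r_e}\left[K(s_1)\,d_-+K(s_2)\,d_+\right].
\end{equation}
This form requires no knowledge of the Galactic Center or of the far outskirts.

\subsection{From the column to a mean density}

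Let $\bar\rho$ be the mean of $\rx$ over $\mathcal C$ with the weight $(K/s)\,\dd\ell$ of Eq.~\eqref{eq:Sigma}. To bound $\bar\rho$, we need to know that the segment is not too short. We therefore assume that on $\mathcal C$
\begin{equation}\label{eq:geom}
\left|\frac{\dd}{\dd\ell}\,(a^N)^{-1/2}\right|\le(GM_*)^{-1/2}\,.
\end{equation}
In words, the baryonic field declines no faster than that of a point mass $M_*$ at the same field strength.

Equation~\eqref{eq:geom} implies $\dd\ell\ge\tfrac12Ds^{-3/2}|\dd s|$, with $D=(GM_*/a_e^N)^{1/2}$. Since the segment passes through every value of $s$ between $s_1$ and $s_2$,
\begin{equation}\label{eq:I}
\int_{\mathcal C}\frac Ks\,\dd\ell\ge\frac D2\,I\,,\qquad I=\int_{s_1}^{s_2}K(s)\,s^{-5/2}\,\dd s\,.
\end{equation}
Now $D/r_e=(M_*/M_\odot)^{1/2}$, so the external field cancels from the prefactor. For $d_\pm=0$ and $\bar\rho\ge0$, Eq.~\eqref{eq:ineq} becomes
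\begin{equation}\label{eq:density}
Q_2\ge2\pi G\,I\,\bar\rho\,\sqrt{\frac{M_*}{M_\odot}}\,.
\end{equation}
The quadrupole is thus at least of the order of the tidal field of the halo, amplified by the square root of the ratio of the Galactic to the solar mass. The constant cannot be improved, since equality holds for a complete line in the field of a point mass.

Integrating the series~\eqref{eq:series} term by term gives
\begin{equation}\label{eq:Iseries}
I=\sum_{n=5,7,\dots}k_n\left[\frac{1-s_1^{\,n-3/2}}{n-3/2}+\frac{1-s_2^{\,3-n}}{n-3}\right].
\end{equation}
No term is negative, so any partial sum is a lower bound on $I$.

\subsection{A version in terms of enclosed masses}

Let $\Omega_s$ be the region where $a^N>sa_e^N$. The IF is constant on its boundary. Applying Gauss's theorem to Eq.~\eqref{eq:qumond} therefore gives
\begin{equation}\label{eq:gauss}
N(s)=\frac{M_\mathrm{dyn}(\Omega_s)}{M_\mathrm{b}(\Omega_s)}\,,
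\end{equation}
where $M_\mathrm{dyn}$ is the integral of $\rho_\mathrm{b}+\rho_\mathrm{p}$ and $M_\mathrm{b}$ that of $\rho_\mathrm{b}$. This is exact in any geometry.

The function $|K'|/K(1)$ integrates to one on each of the intervals $(0,1)$ and $(1,\infty)$. Let $\bar N_\mathrm{out}$ and $\bar N_\mathrm{in}$ be the corresponding averages of the mass ratio~\eqref{eq:gauss}. Then Eq.~\eqref{eq:Q2Ka} reads
\begin{equation}\label{eq:contrast}
Q_2=\frac{3\sqrt2}{5}\,\frac{a_e^N}{r_e}\left(\bar N_\mathrm{out}-\bar N_\mathrm{in}\right).
\end{equation}
The quadrupole therefore measures how much the mass discrepancy grows across the surface of constant $a^N$ through the Sun. It does not measure the discrepancy itself.

\section{Observational inputs}
\label{sec:data}

\subsection{Solar System}

We use $Q_2=(1.6\pm1.8)\times10^{-27}$~s$^{-2}$ \cite{Park26}, whose $2\sigma$ upper limit is $5.2\times10^{-27}$~s$^{-2}$. The measured acceleration of the Sun is $a_e=(2.32\pm0.16)\times10^{-10}$~m~s$^{-2}$ \cite{Gaia21}. We adopt its central value and write $b=a_e/a_e^N$, without assuming any relation between $b$ and the IF. This gives
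\begin{subequations}\label{eq:scales}
\begin{align}
r_e&=7.56\times10^{14}\,b^{1/2}\ \mathrm{m}\,,\\
a_e^N/r_e&=3.07\times10^{-25}\,b^{-3/2}\ \mathrm{s}^{-2}\,.
\end{align}
\end{subequations}

\subsection{Baryonic field of the Milky Way}
\label{sec:baryons}

We adopt Eq.~\eqref{eq:geom} with $M_*=5\times10^{10}M_\odot$, which is the stellar mass of the Galaxy without its gas \cite{BHG16}. This is an input on the baryons, and our density limits scale as $M_*^{-1/2}$.

Two cases illustrate it. First, in the Galactic plane, the condition reads $M_*\le4V_\mathrm{b}^2R/(Gn^2)$, where $V_\mathrm{b}$ is the Newtonian circular speed and $n=-\dd\ln a^N/\dd\ln R$. For $V_\mathrm{b}=180$~km~s$^{-1}$ at $R_0=8.2$~kpc, the right-hand side exceeds $6\times10^{10}M_\odot$ even for a Keplerian slope, $n=2$.

Second, consider a Kuzmin disk of mass $M$ and scale $h$, a standard solvable model in MOND \cite{Brada95}. Above the plane, its field is that of a point mass at $z=-h$. Equation~\eqref{eq:geom} then holds with equality for $M_*=M$, and $D^2=(R_0^2+h^2)^{3/2}/R_0$. For $h=2.5$~kpc, the field line inclined at $45^\circ$ reaches $s=2$, $1$ and $1/2$ at Galactocentric distances of 4.8, 7.2 and 10.8~kpc. It stays at least 1.8~kpc above the plane over this range.

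We take such a segment, with $1/2\le s\le2$, as our reference. The baryonic density on it is small, so $\rx\simeq\rho_\mathrm{p}$.

\subsection{Halo density}

A Newtonian analysis of stellar motions infers $\rho_\mathrm{b}+\rho_\mathrm{p}$. If QUMOND is correct, published dark matter densities are therefore estimates of the phantom density. Most recent determinations at the solar radius lie between $0.008$ and $0.016\,M_\odot\,\mathrm{pc}^{-3}$ \cite{deSalas21}.

The measurement closest to our reference segment is that of Wegg \emph{et al.} \cite{Wegg19}. They derived the acceleration field away from the plane from halo RR~Lyrae stars. Between 5 and 20~kpc they found a round dark component, with axis ratio $1.00\pm0.09$.

\section{Constraints on QUMOND}
\label{sec:results}

\subsection{Limits valid for every IF}

Equations~\eqref{eq:sumrule} and \eqref{eq:scales} turn the Cassini result into a measurement of the Galactic column along a complete field line:
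\begin{equation}\label{eq:column}
\int\frac{K}{s}\,\rx\,\dd\ell=(0.7\pm0.8)\,\sqrt b\ M_\odot\,\mathrm{pc}^{-2}\,.
\end{equation}
Likewise, Eq.~\eqref{eq:contrast} gives
\begin{equation}\label{eq:twopercent}
\bar N_\mathrm{out}-\bar N_\mathrm{in}=(0.006\pm0.007)\,b^{3/2}\,,
\end{equation}
which is below $0.020\,b^{3/2}$ at $2\sigma$. Neither result uses monotonicity or Eq.~\eqref{eq:geom}.

Equation~\eqref{eq:twopercent} is the exact, IF-independent counterpart of the 2\% limit of \cite{Park26}. For comparison, the IF commonly fitted to the radial acceleration relation gives $\bar N_\mathrm{out}-\bar N_\mathrm{in}\simeq0.21$ (Appendix~\ref{app:kernel}).

The column~\eqref{eq:column} is very small. The weight $K/s$ equals 0.85 at $s=1$. A density of $0.01\,M_\odot\,\mathrm{pc}^{-3}$ at that field strength would use up the whole allowance within a few hundred parsecs.

\subsection{Comparison with the Galactic halo}

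For a non-increasing IF, Eq.~\eqref{eq:density} gives
\begin{equation}\label{eq:numeric}
Q_2\ge6.34\times10^{-26}\,\mathrm{s}^{-2}\times I\,\frac{\bar\rho}{0.01\,M_\odot\,\mathrm{pc}^{-3}}\,.
\end{equation}
Table~\ref{tab:limits} lists the resulting limits, with $I$ bounded below by the first four terms of Eq.~\eqref{eq:Iseries}. On the reference segment,
\begin{equation}\label{eq:rholimit}
\bar\rho<0.0024\,M_\odot\,\mathrm{pc}^{-3}\qquad(2\sigma)\,.
\end{equation}
This is three to seven times below the range of measured halo densities.

\begin{table}[htb]
\caption{\label{tab:limits}Limits for any non-increasing IF and $M_*=5\times10^{10}M_\odot$. The third column is the quadrupole implied by $\bar\rho=0.01\,M_\odot\,\mathrm{pc}^{-3}$. The fourth is the $2\sigma$ Cassini limit on $\bar\rho$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
$(s_1,s_2)$ & $I$ & $Q_2\,[10^{-27}\mathrm{s}^{-2}]$ & $\bar\rho\,[M_\odot\,\mathrm{pc}^{-3}]$\\
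\colrule
$(1,2)$ & $>0.200$ & $>12.6$ & $<0.0041$\\
$(1/2,2)$ & $>0.342$ & $>21.6$ & $<0.0024$\\
$(0,\infty)$ & $>0.412$ & $>26.1$ & $<0.0020$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For a smooth, round halo, it is conservative to equate $\bar\rho$ with the density at the solar radius. To see this, take the Kuzmin model of Sec.~\ref{sec:baryons}. The weight per unit $\ln s$ is then proportional to $Ks^{-3/2}$. By Eq.~\eqref{eq:series}, it is larger at $s>1$ than at $1/s$ by a factor $s^{3/2}$. For any profile $\rx\propto s^\beta$ with $\beta\ge0$, the mean $\bar\rho$ is therefore at least the value at $s=1$. That point lies inside the solar radius, where the halo is denser.

With this identification, Table~\ref{tab:tension} compares individual measurements with the largest $\bar\rho$ allowed by Eq.~\eqref{eq:numeric}, which is $(0.74\pm0.83)\times10^{-3}M_\odot\,\mathrm{pc}^{-3}$.

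\begin{table}[htb]
\caption{\label{tab:tension}Published halo densities at the solar radius, and their excess over the Cassini bound on the reference segment. Quoted errors are added in quadrature.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Method & $\rho\,[10^{-3}M_\odot\,\mathrm{pc}^{-3}]$ & Excess\\
\colrule
Halo RR Lyrae \cite{Wegg19} & $9.2\pm2.2$ & $3.6\sigma$\\
Vertical, 1--4 kpc \cite{BT12} & $8\pm3$ & $2.3\sigma$\\
Vertical, red clump \cite{Bienayme14} & $14.3\pm1.1$ & $9.8\sigma$\\
Vertical, local census \cite{McKee15} & $13\pm3$ & $3.9\sigma$\\
Rotation curve \cite{Eilers19} & $7.9\pm0.8$ & $6.2\sigma$\\
\end{tabular}
\end{ruledtabular}
\end{table}

These significances are indicative, and we do not combine them. The vertical measurements are local, and extending them along the segment assumes a smooth halo. The global fits use parametric halos and an adopted baryonic model. The theoretical side is free of these assumptions, because the dynamical density above the disk does not depend on how the baryonic mass is normalized. A direct estimate of Eq.~\eqref{eq:Sigma} from a measured acceleration field would remove them from the comparison as well.

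\subsection{Why the boost is not the right observable}

The 2\% limit of \cite{Park26} holds for the families studied there, but not for general IFs. Consider
\begin{equation}
N(s)=\begin{cases}N_0\,(s_a/s)^{1/2}&s\le s_a\,,\\ N_0&s_a\le s\le S\,,\\ \max\{N_0\,(S/s)^{1/2},1\}&s\ge S\,,\end{cases}
\end{equation}
with $s_a=1/(N_0^2e_N)$. This IF is non-increasing and has the correct limits, and $sN(s)$ is increasing.

Take $N_0=1.2$, $S=100$, $a_0=1.2\times10^{-10}$~m~s$^{-2}$ and $a_e^N=a_e/1.2$, so that $s_a=0.431$. By Eq.~\eqref{eq:series}, the range $s<s_a$ contributes
\begin{equation}
N_0\sum_n\frac{k_ns_a^n}{2n-1}\le\frac{N_0}{9}K(s_a)<0.001
\end{equation}
to $-\int KN'\dd s$. The range $s>S$ contributes at most $(N_0-1)K(S)<0.0091$. Hence $Q_2<2.4\times10^{-27}$~s$^{-2}$, which agrees with Cassini within $1\sigma$, although the IF is 20\% above unity at the Sun.

A limit on the boost cannot exclude this IF. The column test does apply to it: the IF predicts $\rx=0$ on the whole reference segment, where a halo is observed.

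\subsection{Non-monotonic IFs}
\label{sec:escape}

Since the weight in Eq.~\eqref{eq:sumrule} is positive, the observed column can be offset only by negative $\rx$. Negative phantom densities do occur in MOND \cite{Milgrom86}. Here, however, they would have to cancel most of the positive column on every complete field line.

Equation~\eqref{eq:ineq} quantifies what this requires. Suppose that $\bar\rho=0.01\,M_\odot\,\mathrm{pc}^{-3}$ on the reference segment. With $K(1/2)<0.015$ and $K(2)<0.337$, agreement with Cassini at $2\sigma$ demands
\begin{equation}\label{eq:escape}
0.015\,d_-+0.337\,d_+\ge0.053\,b^{3/2}\,.
\end{equation}
Small irregularities of the IF are therefore not enough. If $d_-=0$, the IF must rise by at least $0.15\,b^{3/2}$ above its value at $2a_e^N$, somewhere at higher accelerations. We do not exclude such a function. It would make gravity more anomalous at some high acceleration than at $2a_e^N$, which can be tested in the inner Galaxy and in wide binaries.

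\section{Conclusions}

We have shown that in QUMOND the Solar System quadrupole is a weighted column density of the phantom halo of the Milky Way, Eq.~\eqref{eq:sumrule}. The relation holds for any IF and any baryonic geometry, and it makes no use of the algebraic MOND formula. The Cassini measurement of \cite{Park26} fixes this column at $(0.7\pm0.8)\sqrt b\,M_\odot\,\mathrm{pc}^{-2}$. Equivalently, the mean mass discrepancy can grow by at most $0.020\,b^{3/2}$ across the surface of constant Newtonian field through the Sun.

Given condition~\eqref{eq:geom} on the baryonic field, every non-increasing IF predicts a mean halo density below $0.0024\,M_\odot\,\mathrm{pc}^{-3}$ at about 5--11~kpc, against measured values of $0.008$--$0.016\,M_\odot\,\mathrm{pc}^{-3}$. The conflict found in \cite{Park26} for three families thus extends to all non-increasing IFs, including arbitrarily sharp ones and those that evade the limit on the boost. An IF can escape only through a large reversal, Eq.~\eqref{eq:escape}.

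The corresponding exact statement for AQUAL remains open. The two theories agree to first order in $\nu-1$, and the AQUAL quadrupole is somewhat larger in the cases computed numerically \cite{BN11,DHF24}, but we have no proof for a general IF. Theories with a second scale, and modified inertia, lie outside our analysis.

\appendix

\section{Calculation of the kernel}
\label{app:kernel}

Substituting $w=v^2/e_N$ in Eq.~\eqref{eq:q} gives
\begin{equation}\label{eq:A1}
\frac{r_eQ_2}{a_e^N}=\frac98\int_0^\infty\!\frac{\dd w}{\sqrt w}\int_{-1}^1\!\dd\xi\,[N(\sigma)-1]\,f(w,\xi)\,,
\end{equation}
where $\sigma^2=1+w^2+2w\xi$ and
\begin{equation}
f=5\xi^3-3\xi+w(3\xi^2-1)\,.
\end{equation}
Our conditions on the IF make this integral absolutely convergent. Define $K(s)$ as its value when $N-1$ is replaced by the indicator function of $\sigma<s$. Grouping the integrand by values of $\sigma$, the integral then equals $\int(N-1)\,\dd K$.

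To compute $K$, note that
\begin{equation}
\int_{-1}^{\xi}f\,\dd\xi'=\tfrac14(1-\xi^2)(1-5\xi^2-4w\xi)\,,
\end{equation}
which vanishes at $\xi=1$. Only those $w$ for which the condition $\sigma<s$ cuts the interval $-1<\xi<1$ can therefore contribute. These satisfy $|1-s|<w<1+s$, and the cut lies at $\xi=(c-w^2)/(2w)$, with $c=s^2-1$. Expanding in powers of $w$, we obtain
\begin{align}
K(s)=\frac{9}{32}\int_{|1-s|}^{1+s}\frac{\dd w}{\sqrt w}\bigg[&\frac{5c^4}{16w^4}-\frac{3c^2(2+c)}{4w^2}+1+c\nonumber\\
&+\frac{3c^2}{8}+\frac{(2+c)w^2}{4}-\frac{3w^4}{16}\bigg].
\end{align}
An antiderivative of the integrand is $\sqrt w\,B(w)$, with
\begin{align}
B(w)=&-\frac{5c^4}{56w^4}+\frac{c^2(2+c)}{2w^2}+2+2c+\frac{3c^2}{4}\nonumber\\
&+\frac{(2+c)w^2}{10}-\frac{w^4}{24}\,.
\end{align}
At $w=1+s$ we have $c/w=s-1$, so that
\begin{align}
B=&-\tfrac{5}{56}(1-s)^4+\tfrac12(1+s^2)(1-s)^2+2s^2\nonumber\\
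&+\tfrac34(1-s^2)^2+\tfrac1{10}(1+s^2)(1+s)^2-\tfrac1{24}(1+s)^4\nonumber\\
=&\ \tfrac{32}{105}P(s)\,.
\end{align}
Since $B$ depends only on $w^2$ and $s^2$, its value at $w=|1-s|$ is $\tfrac{32}{105}P(-s)$. This proves Eq.~\eqref{eq:K}. The function $K$ is absolutely continuous, which gives Eq.~\eqref{eq:Q2Ka}.

The identity $P(s)=s^4P(1/s)$ implies $K(s)=s^{9/2}K(1/s)$. For $s\le1$, write $\sqrt{1+s}=\sum_j\beta_js^j$ with $\beta_j=\binom{1/2}{j}$, and set $\beta_j=0$ for $j<0$. Only odd powers survive in $K$, with coefficients
\begin{equation}
k_n=\tfrac{6}{35}\left(4\beta_n-2\beta_{n-1}+3\beta_{n-2}-2\beta_{n-3}+4\beta_{n-4}\right).
\end{equation}
Direct substitution gives $k_1=k_3=0$. The $\beta_j$ are positive for odd $j$ and negative for even $j\ge2$. For odd $n\ge5$, all five terms are therefore positive. The first coefficients are
\begin{equation}
k_5=\frac{9}{20}\,,\ \ k_7=\frac{99}{1120}\,,\ \ k_9=\frac{165}{3584}\,,\ \ k_{11}=\frac{855}{28672}\,.
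\end{equation}
The series converges at $s=1$ because $\beta_j=O(j^{-3/2})$. This proves Eq.~\eqref{eq:series}.

It follows that $K$ increases on $(0,1)$. On $(1,\infty)$ it equals $\sum_nk_ns^{9/2-n}$, which decreases. Finally, $K(N-1)$ vanishes as $s\to0$ and as $s\to\infty$, so an integration by parts gives Eq.~\eqref{eq:Q2Kb}.

As a check, take the radial acceleration relation IF, $\nu=(1-e^{-\sqrt y})^{-1}$, with $e_N=1.643$ and $a_0=1.02\times10^{-10}$~m~s$^{-2}$. A term-by-term estimate by hand gives $-\int KN'\dd s\simeq0.18$. This corresponds to $\bar N_\mathrm{out}-\bar N_\mathrm{in}\simeq0.21$ and $Q_2\simeq3.4\times10^{-26}$~s$^{-2}$, in agreement with the value $3.387\times10^{-26}$~s$^{-2}$ found in \cite{Park26}.

\begin{thebibliography}{99}
\bibitem{Milgrom83} M. Milgrom, Astrophys. J. \textbf{270}, 365 (1983).
\bibitem{FamaeyMcG} B. Famaey and S. S. McGaugh, Living Rev. Relativ. \textbf{15}, 10 (2012).
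\bibitem{BM84} J. Bekenstein and M. Milgrom, Astrophys. J. \textbf{286}, 7 (1984).
\bibitem{Milgrom10} M. Milgrom, Mon. Not. R. Astron. Soc. \textbf{403}, 886 (2010).
\bibitem{Milgrom09} M. Milgrom, Mon. Not. R. Astron. Soc. \textbf{399}, 474 (2009), arXiv:0906.4817.
\bibitem{BN11} L. Blanchet and J. Novak, Mon. Not. R. Astron. Soc. \textbf{412}, 2530 (2011).
\bibitem{Hees14} A. Hees, W. M. Folkner, R. A. Jacobson, and R. S. Park, Phys. Rev. D \textbf{89}, 102002 (2014).
\bibitem{Hees16} A. Hees, B. Famaey, G. W. Angus, and G. Gentile, Mon. Not. R. Astron. Soc. \textbf{455}, 449 (2016).
\bibitem{DHF24} H. Desmond, A. Hees, and B. Famaey, Mon. Not. R. Astron. Soc. \textbf{530}, 1781 (2024), arXiv:2401.04796.
\bibitem{Vok24} D. Vokrouhlick\'y, D. Nesvorn\'y, and S. Tremaine, Astrophys. J. \textbf{968}, 47 (2024).
\bibitem{Park26} R. S. Park, A. Hees, B. Famaey, H. Desmond, and A. Durakovic, arXiv:2602.17884.
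\bibitem{WP26} \emph{The MOND research program: A white paper on status and prospects}, arXiv:2612.15663, Sec.~4.2.2.
\bibitem{Var26} A. A. V\u{a}r\u{a}\c{s}teanu \emph{et al.}, arXiv:2608.03576.
\bibitem{Milgrom09b} M. Milgrom, Mon. Not. R. Astron. Soc. \textbf{398}, 1023 (2009).
\bibitem{Milgrom16} M. Milgrom, Phys. Rev. Lett. \textbf{117}, 141101 (2016).
\bibitem{Bienayme09} O. Bienaym\'e, B. Famaey, X. Wu, H. S. Zhao, and D. Aubert, Astron. Astrophys. \textbf{500}, 801 (2009).
\bibitem{Lisanti19} M. Lisanti, M. Moschella, N. J. Outmezguine, and O. Slone, Phys. Rev. D \textbf{100}, 083009 (2019).
\bibitem{Gaia21} Gaia Collaboration, S. A. Klioner \emph{et al.}, Astron. Astrophys. \textbf{649}, A9 (2021).
\bibitem{BHG16} J. Bland-Hawthorn and O. Gerhard, Annu. Rev. Astron. Astrophys. \textbf{54}, 529 (2016).
\bibitem{Brada95} R. Brada and M. Milgrom, Mon. Not. R. Astron. Soc. \textbf{276}, 453 (1995).
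\bibitem{deSalas21} P. F. de Salas and A. Widmark, Rep. Prog. Phys. \textbf{84}, 104901 (2021).
\bibitem{Wegg19} C. Wegg, O. Gerhard, and M. Bieth, Mon. Not. R. Astron. Soc. \textbf{485}, 3296 (2019).
\bibitem{BT12} J. Bovy and S. Tremaine, Astrophys. J. \textbf{756}, 89 (2012).
\bibitem{Bienayme14} O. Bienaym\'e \emph{et al.}, Astron. Astrophys. \textbf{571}, A92 (2014).
\bibitem{McKee15} C. F. McKee, A. Parravano, and D. J. Hollenbach, Astrophys. J. \textbf{814}, 13 (2015).
\bibitem{Eilers19} A.-C. Eilers, D. W. Hogg, H.-W. Rix, and M. K. Ness, Astrophys. J. \textbf{871}, 120 (2019).
\bibitem{Milgrom86} M. Milgrom, Astrophys. J. \textbf{306}, 9 (1986).
\end{thebibliography}

\end{document}
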